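\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\E}{\mathbf{E}}

\title{The complexity of testing planar properties, by counting degree patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Basu, Kumar and Seshadhri (SODA 2022) showed that $\exp(O(\eps^{-2}))$ queries suffice to test any property of bounded degree planar graphs, and that testing isomorphism to one fixed planar graph can require $\exp(\Omega(\eps^{-2}))$ queries. We give a short proof of this result.

The lower bound is proved from scratch. The hard graph is the union of all ways of attaching at most four leaves to each vertex of a grid. Its analysis is one count and one birthday argument, and needs no family of mutually far graphs, no uniqueness of planar embeddings and no separator estimates. We also prove the upper bound in full, from two classical facts about planar graphs. The same arguments give the tight bound $\exp(\Theta(\eps^{-1}))$ for bounded treewidth.
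\end{abstract}

\section{Introduction}

We work in the bounded degree model of Goldreich and Ron~\cite{GR02}. The input $G$ has vertex set $[n]$ and maximum degree at most $d$. A query $(v,i)$ reveals entry $i$ of the adjacency list of $v$, which may be empty. Write $\dist(G,H)$ for the least number of edge insertions and deletions that make $G$ isomorphic to $H$, divided by $dn$. A \emph{planar property} $\Pi$ is any set of unlabeled planar graphs with $n$ vertices and degrees at most $d$. Given $\eps\in(0,1)$, a \emph{tester} for $\Pi$ must accept graphs in $\Pi$ and reject graphs with $\dist(G,\Pi)>\eps$, each with probability at least $2/3$. It may be adaptive, and its input need not be planar.

Newman and Sohler~\cite{NS13} proved that every planar property has a tester whose query complexity does not grow with $n$. Basu, Kumar and Seshadhri~\cite{BKS22} found the worst-case dependence on $\eps$, which is $\exp(\Theta(\eps^{-2}))$. We reprove both of their bounds.

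\begin{theorem}\label{thm:upper}
Every planar property has a tester making $d\cdot\exp(O(\eps^{-2}))$ queries.
\end{theorem}

The lower bound is the main theorem of~\cite{BKS22}, and it is where our argument departs from theirs.

\begin{theorem}\label{thm:lower}
Fix $d\ge 8$. For all sufficiently small $\eps$ and all sufficiently large $n$ (depending on $\eps$), there is an explicit $n$-vertex planar graph $H$ of maximum degree $8$ such that every tester for $\{H\}$ makes $\exp(\Omega(\eps^{-2}))$ queries.
\end{theorem}

\noindent{\bf Bounded treewidth:} For these classes, \cite{BKS22} gives a lower bound of $\exp(\Omega(\eps^{-1}))$ and an upper bound of $\mathrm{poly}(d)\exp(O(\eps^{-1}\log\eps^{-1}))$. Our proofs carry over, and the logarithm can be dropped.

\begin{theorem}\label{thm:tw}
Every property of graphs of treewidth at most $\tau$ has a tester making $d\cdot\exp(O_\tau(\eps^{-1}))$ queries. Theorem~\ref{thm:lower} holds with $H$ a forest of maximum degree $6$ and with the bound $\exp(\Omega(\eps^{-1}))$.
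\end{theorem}

\subsection{Main ideas}

As in~\cite{BKS22}, the hard graph $H$ is a disjoint union of decorated $s\times s$ grids, with $s=\Theta(1/\eps)$. The difficulty is to show that a graph built from fewer kinds of decorated grids is far from $H$ under \emph{every} bijection of the vertices.

The route in~\cite{BKS22} is through a family of mutually far graphs. The grids receive diagonals and marked corners, Whitney's theorem is invoked to tell them apart, and a greedy procedure prunes the family. A case analysis using balanced separators then passes from single grids to unions. Finally, testers are simulated by sampling algorithms, so that a lower bound from distribution testing applies.

We never compare two decorated grids. We decorate each grid vertex with between zero and four leaves, so that the decoration can be read from the degrees, and we put every decoration into $H$. If a grid meets few edits, then half of its rows and one of its columns are untouched. They form a connected set $C$, whose pattern of degrees must appear in the other graph as well. From a given starting point there are at most $4^{|C|}$ ways to lay $C$ out in a grid, but there are $5^{|C|}$ patterns. Since $4<5$, a graph with only $1.1^{s^2}$ kinds of grids misses most patterns, and so is far from $H$.

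To fool a tester, we choose $1.1^{s^2}$ grids of $H$ at random and fill the input with copies of them. Until the tester meets two copies of the same chosen grid, its view is distributed exactly as in a shuffled copy of $H$.

For the upper bound we follow Newman and Sohler: cut the input into pieces of size $O(\eps^{-2})$ and learn how often each piece occurs. In~\cite{BKS22} the cutting is done by the random walk partition oracle of Kumar, Seshadhri and Stolman~\cite{KSS21}. An exponential budget makes that theorem unnecessary. The elementary procedure of Levi and Ron~\cite{LR15} is fast enough, and we include its analysis.

\subsection{Related Work}

The closest work is~\cite{BKS22}. Besides the theorems, we take from it the use of grids of side $\Theta(1/\eps)$ and the plan of hiding which grids are absent from the input. Goldreich~\cite{Gol19} had earlier related isomorphism testing for graphs with small components to isomorphism testing for sequences. Lemma~\ref{lem:copy} is a reduction of this kind, combined with the usual birthday bound for testing uniformity. Encoding colors by leaves is folklore, as is the use of untouched rows and columns to show that grids are hard to cut. Our contribution is the count in Lemma~\ref{lem:far}, which makes a family of mutually far graphs unnecessary.

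Partition oracles are due to Hassidim, Kelner, Nguyen and Onak~\cite{HKNO09}. The procedure in Lemma~\ref{lem:oracle} is that of~\cite{LR15}, which builds on~\cite{HKNO09} and on the clustering method of Czygrinow, Ha\'n\'ckowiak and Wawrzyniak~\cite{CHW08}. We claim no new idea in Section~\ref{sec:upper}, and the lower bound does not depend on it.

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

Apart from Euler's formula, we need two facts about planar graphs.

\begin{fact}[Lipton--Tarjan {\cite[Theorem 2]{LT80}}]\label{fact:sep}
For each $\gamma\in(0,1)$ there is $k=O(\gamma^{-2})$ such that every planar graph on $m$ vertices has a set of at most $\gamma m$ vertices whose removal leaves components with at most $k$ vertices.
\end{fact}

\begin{fact}[Tur\'an \cite{Tur84}]\label{fact:count}
There are $2^{O(k)}$ unlabeled planar graphs with at most $k$ vertices.
\end{fact}

\begin{lemma}[after \cite{LR15}]\label{lem:oracle}
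There are $k=O(\eps^{-2})$ and a randomized procedure that defines, for every input $G$, a spanning subgraph $G'$ with the following properties.
\begin{enumerate}
\item[(i)] Each component of $G'$ is planar and has at most $k$ vertices.
\item[(ii)] If $G$ is planar, then $\E|E(G)\setminus E(G')|\le\eps dn/24$.
\item[(iii)] The component of a given vertex in $G'$ can be found with $d\cdot\exp(O(\log^2(2/\eps)))$ queries.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $k$ from Fact~\ref{fact:sep} with $\gamma=\eps/960$. Let $r\ge0$ be the least integer with $5(19/20)^r\le\eps d/48$. We maintain a partition of the vertices into connected parts. Start from singletons and perform the following round $r$ times, resolving all ties by a fixed rule on vertex labels.
\begin{itemize}
\item \emph{Merge.} Every part tosses a fair coin. Every part $A$ with an outgoing edge chooses a part $A^*\ne A$ to which it has the most edges. If $A$ has heads and $A^*$ has tails, then $A$ joins $A^*$. This arranges the parts into disjoint stars, possibly trivial.
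\item \emph{Split.} Let $U$ be the set of vertices of a star. If $G[U]$ is planar, take $S\subseteq U$ from Fact~\ref{fact:sep}, and otherwise take $S=U$. The new parts are the single vertices of $S$ and the components of $G[U]-S$.
\end{itemize}
Let $G'$ consist of the edges inside the final parts. Then (i) holds.

For (ii), let $W_i$ count the edges between parts after $i$ rounds, so $W_0\le5n$. In round $i+1$, let $w(A)$ count the edges between $A$ and $A^*$ (zero if $A$ has no outgoing edge). Contracting the parts gives a planar graph, so the parts can be deleted one by one, each having at most five neighbors when deleted. Hence $W_i\le5\sum_Aw(A)$. Each $A$ joins $A^*$ with probability $1/4$, and two parts never join each other. So merging absorbs at least $W_i/20$ edges in expectation. Splitting cuts at most $\gamma dn$ edges. Thus $\E W_{i+1}\le\frac{19}{20}\E W_i+\gamma dn$, and
\[
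\E W_r\le5n(19/20)^r+20\gamma dn\le\eps dn/24.
\]

For (iii), index the coins by the round and the least vertex of the part, and use the same coins in all calls. Let $Q_i$ be the cost of finding the part of a given vertex after $i$ rounds, so $Q_0=0$. The star containing a part $A$ is determined by the coins and choices of the parts within distance two of $A$ in the contracted graph. Each part has at most $kd$ outgoing edges. So we can find $A$, read the adjacency lists of all these parts, and find the part of each listed neighbor, using at most $4(kd)^3$ queries and $4(kd)^3$ recursive calls. This reveals $G[U]$, and therefore its split. Hence $Q_{i+1}+1\le(2kd)^3(Q_i+1)$.

Including the cost of reading the final part, we make at most $(2kd)^{3r}+kd$ queries. Either $r=0$, or else $d<240/\eps$ and $r=O(\log(2/\eps))$. In both cases (iii) follows.
\end{proof}

\subsection{Testing by learning the components}

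For a graph $J$, let $\mu_J$ be the distribution of the isomorphism type of the component containing a uniformly random vertex.

\begin{claim}\label{clm:dist}
If $J,J'$ have $n$ vertices and degrees at most $d$, then $\dist(J,J')\le\frac12\|\mu_J-\mu_{J'}\|_1$.
\end{claim}

\begin{proof}
Pair off isomorphic components of $J$ and $J'$ for as long as possible. Each graph has $u=\frac n2\|\mu_J-\mu_{J'}\|_1$ vertices left over, and they span at most $du/2$ edges. So $du$ edits suffice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Assume $\Pi\neq\emptyset$. Take $G'$ from Lemma~\ref{lem:oracle}, and put $c=|E(G)\setminus E(G')|/(dn)$. Let $B=\exp(O(\eps^{-2}))$ be the number of graphs in Fact~\ref{fact:count}.

The tester samples $R=\lceil(48/\eps)^2B\rceil$ independent uniform vertices $v$, and finds their components in $G'$ and their degrees in $G$. This takes $d\cdot\exp(O(\eps^{-2}))$ queries. Let $\hat\mu$ be the empirical distribution of the component types, and let $\hat c$ be the sample mean of $(\deg_Gv-\deg_{G'}v)/(2d)$. Among all $n$-vertex graphs with degrees at most $d$, the tester picks $\hat G$ minimizing $\|\mu_{\hat G}-\hat\mu\|_1$. It accepts exactly when
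\[
T:=\hat c+\dist(\hat G,\Pi)\le3\eps/4.
\]

Put $\eta=|\hat c-c|+\|\hat\mu-\mu_{G'}\|_1$. Given $G'$, both estimates are unbiased. Bounding each mean absolute error by the standard deviation, and applying Cauchy--Schwarz, we get
\[
\E\eta\le\frac1{\sqrt R}+\sum_F\sqrt{\frac{\mu_{G'}(F)}R}\le2\sqrt{\frac BR}\le\frac\eps{24}.
\]
So $\eta\le\eps/4$ with probability at least $5/6$. Since $G'$ was a candidate for $\hat G$, Claim~\ref{clm:dist} gives $\dist(G',\hat G)\le\|\hat\mu-\mu_{G'}\|_1$. Also $\dist(G,G')\le c$, so the triangle inequality yields
\[
\dist(G,\Pi)-\eta\le T\le\dist(G,\Pi)+2c+\eta.
\]
If $\dist(G,\Pi)>\eps$, the tester rejects whenever $\eta\le\eps/4$. If $G\in\Pi$, then $c\le\eps/4$ with probability at least $5/6$ by Lemma~\ref{lem:oracle}(ii), so the tester accepts with probability at least $2/3$.
\end{proof}

\section{Lower bounds through repeated blocks}\label{sec:blocks}

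Let $(F_x)_{x\in X}$ be a finite family of graphs, each with $t$ vertices and degrees at most $d$. We call them \emph{blocks}. For $n\ge t|X|$, let $M$ be the largest multiple of $|X|$ with $Mt\le n$. Then $M\ge|X|$ and $M\ge n/(2t)$.

For $f:[M]\to X$, let $G_f$ be the disjoint union of $F_{f(1)},\dots,F_{f(M)}$ and $n-Mt$ isolated vertices. The $i$th block occupies the $i$th interval of $t$ labels, and adjacency lists are sorted. Thus a query to $G_f$ can be answered by reading at most one value of $f$. Fix $z:[M]\to X$ taking all values equally often, and set
\[
H=G_z.
\]

\begin{lemma}\label{lem:copy}
Let $K\in[M]$. Suppose that $\dist(G_f,H)>\eps$ whenever $f$ takes at most $K$ values. Then every tester for $\{H\}$ makes at least $\sqrt{2K/3}$ queries.
\end{lemma}

\begin{proof}
Choose a permutation $\pi$ of $[M]$ and a function $h:[M]\to[K]$, uniformly and independently. Consider two random inputs $G_f$.
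\begin{itemize}
\item YES: $f=z\circ\pi$. Then $G_f$ is isomorphic to $H$.
\item NO: $f=z\circ\pi\circ h$. Then $f$ takes at most $K$ values, so $\dist(G_f,H)>\eps$.
\end{itemize}
A tester with $q$ queries reads $f$ at no more than $q$ distinct positions. Reveal $\pi$ and $h$ only as they are needed. In the YES case, each new position yields a draw without replacement from the list $z(1),\dots,z(M)$, whichever position the tester picks. The same is true in the NO case, until two positions read have the same value of $h$. This happens with probability at most $\binom q2/K$. So the two runs can be coupled to agree except with probability $q^2/(2K)$. Their acceptance probabilities differ by at least $1/3$, and hence $q^2\ge2K/3$.
\end{proof}

\section{Blocks for planar graphs}\label{sec:planar}

\begin{construction}\label{con:grid}
Let $\Gamma$ be the $s\times s$ grid, with $s\ge100$, and let $X=\{0,1,2,3,4\}^{V(\Gamma)}$. For $x\in X$, form $F_x$ by attaching $x_p$ new leaves to each vertex $p$ of $\Gamma$, and adding isolated vertices to bring the total to $t=5s^2$.
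\end{construction}

Define $G_f$ and $H$ from these blocks as in Section~\ref{sec:blocks}. They are planar and have degrees at most $8$. Their \emph{grid vertices}, those in the copies of $\Gamma$, are exactly their vertices of degree at least two.

\begin{lemma}\label{lem:far}
If $f$ takes at most $K=\lfloor1.1^{s^2}\rfloor$ values, then $\dist(G_f,H)\ge1/(80ds)$.
\end{lemma}

\begin{proof}
Write $G=G_f$. A \emph{comb} is the union of one column and at least $s/2$ rows of $\Gamma$. There are at most $s2^s$ combs, and each is connected and has at least $s^2/2$ vertices. Say that $x\in X$ \emph{fits} if there are a comb $C$ and an adjacency-preserving map $\phi$ from $C$ to the grid vertices of $G$ such that
\begin{equation}\label{eq:fit}
\deg_G\phi(p)=\deg_\Gamma p+x_p\qquad\text{for all }p\in C.
\end{equation}

\emph{At most half of all $x$ fit.} Fix $C$. The image of $\phi$ lies in a single block, which we may take to be the first block of $G$ with that value of $f$. Specify $\phi$ along a spanning tree of $C$. There are at most $Ks^2$ choices for the image of the root, and at most $4$ for each later vertex. By~\eqref{eq:fit}, $\phi$ determines $x$ on $C$, so it accounts for at most a $5^{-|C|}$ fraction of $X$. Summing over combs, the fraction of $x$ that fit is at most
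\[
s2^s\cdot Ks^2\cdot(4/5)^{s^2/2}\le s^32^s\,(0.99)^{s^2}\le1/2,
\]
where we used $1.1\sqrt{4/5}<0.99$ and $s\ge100$.

\emph{A block that does not fit needs many edits.} Identify the vertices of $H$ with those of $G$ by an arbitrary bijection. Call a vertex \emph{touched} if it is an endpoint of an edge in $E(G)\triangle E(H)$. Suppose that a block $F_x$ of $H$ has fewer than $s/2$ touched vertices. Then at least $s/2$ of its rows and at least one of its columns are untouched, and these form a comb $C$. Each vertex of $C$ has the same neighbors in $G$ as in $H$. In particular it has degree at least two in $G$, so it is a grid vertex of $G$. Taking $\phi$ to be the identification shows that $x$ fits.

All $x$ occur equally often in $H$. So at least $M/2$ blocks of $H$ have at least $s/2$ touched vertices each. An edge has two endpoints, and therefore
\[
|E(G)\triangle E(H)|\ge\frac{Ms}8\ge\frac{ns}{16t}=\frac n{80s}.\qedhere
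\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

Let $\eps\le10^{-4}/d$ and $s=\lfloor1/(100d\eps)\rfloor$, so that $s\ge100$ and $1/(80ds)>\eps$. Take any $n\ge5s^2\cdot5^{s^2}$. We have $K\le|X|\le M$, and Lemma~\ref{lem:far} supplies the hypothesis of Lemma~\ref{lem:copy}. Hence every tester for $\{H\}$ makes at least
\[
\sqrt{2K/3}=\exp(\Omega(s^2))=\exp(\Omega(\eps^{-2}))
\]
queries. \qed

\section{Forests and bounded treewidth}

\begin{proof}[Proof of Theorem~\ref{thm:tw}]
{\bf Lower bound:} Keep the same $s$, but in Construction~\ref{con:grid} let $\Gamma$ be a path on $s$ vertices, with $t=5s$. Then $H$ is a forest of maximum degree $6$. Repeat the proof of Lemma~\ref{lem:far} with $K=\lfloor1.1^s\rfloor$, and with the path minus its two ends as the only comb. The fraction of $x$ that fit is at most $Ks(4/5)^{s-2}\le1/2$. A block that does not fit has a touched vertex, so there are at least $M/4\ge n/(40s)>\eps dn$ edits. Lemma~\ref{lem:copy} gives $\exp(\Omega(\eps^{-1}))$ queries.

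{\bf Upper bound:} Graphs of treewidth at most $\tau$ are closed under minors, and each has a vertex of degree at most $\tau$. So Section~\ref{sec:upper} applies to them, with constants depending on $\tau$, once we prove its two facts.

Fact~\ref{fact:sep} holds with $k=\lceil(\tau+1)/\gamma\rceil$. Root a tree decomposition of width at most $\tau$. While more than $k$ vertices remain, find a lowest node whose subtree contains more than $k$ remaining vertices. Remove the remaining vertices of its bag, and set aside the rest of the subtree's vertices. Each component set aside lies in the subtree of one child, so it has at most $k$ vertices. There are at most $m/k$ steps, which remove at most $\gamma m$ vertices.

For Fact~\ref{fact:count}, use a tree decomposition with at most $k$ bags. The graph is determined by an ordered rooted tree (at most $4^k$ choices) together with, for each bag, its induced graph and its overlap with the parent bag ($O_\tau(1)$ choices each). Thus $B=2^{O_\tau(k)}=\exp(O_\tau(\eps^{-1}))$, which gives the stated bound.
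\end{proof}

\end{document}
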